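\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\Zhe}{\mathalpha}{cyrletters}{"11}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

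\title[Fine Tate--Shafarevich groups in anticyclotomic towers]
{Unbounded fine Tate--Shafarevich groups in anticyclotomic $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with complex multiplication by an imaginary
quadratic field $K$. Over the cyclotomic $\Z_p$-extension, Wuthrich asked
whether the fine Tate--Shafarevich group is finite, and Greenberg asked whether
the characteristic ideal of the fine Selmer group is given by cyclotomic
polynomials. We show that over the anticyclotomic $\Z_p$-extension of $K$ both
questions have a negative answer. For $K=\Q(i)$ and $p=5$, we give infinitely
many curves with good ordinary reduction whose fine Tate--Shafarevich group in
the $n$-th layer has order at least $5^{2n-C}$. For every prime $p$, we show that
the $\Z_p$-corank of the fine Tate--Shafarevich group of $y^2=x^3-x$ becomes
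arbitrarily large after a finite abelian base change.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the growth of the fine Tate--Shafarevich group of a CM
elliptic curve along an anticyclotomic $\Z_p$-extension.

Let $p$ be a prime and let $E$ be an elliptic curve over a number field $L$. The
fine Selmer group \cite{CS} is
\[
R(E/L):=\ker\Big(\HH^1(L,E[p^\infty])\longrightarrow
\prod_{w}\HH^1(L_w,E[p^\infty])\Big),
\]
where $w$ runs over all places of $L$. Following Wuthrich \cite{Wu2}, its
intersection with $E(L)\otimes\Q_p/\Z_p$ is called the fine Mordell--Weil group.
The quotient of $R(E/L)$ by this intersection is the fine Tate--Shafarevich
group $\Zhe(E/L)$, a subgroup of $\Sha(E/L)[p^\infty]$. For a $\Z_p$-extension
$F_\infty=\bigcup_n F_n$ of a number field $F$, the groups $R(E/F_\infty)$ and
$\Zhe(E/F_\infty)$ are the direct limits over $n$.

The classical group $\Sha(E/F_n)[p^\infty]$ often grows with $n$. The fine
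groups are expected to be much smaller, and two questions make this precise.
Let $\gamma$ be a topological generator of $\Gal(F_\infty/F)$.
\begin{enumerate}
\item[(Q1)] Is $\Zhe(E/F_\infty)$ finite, and is the order of $\Zhe(E/F_n)$
bounded?
\item[(Q2)] Is the characteristic ideal of $R(E/F_\infty)^\vee$ generated by a
product of cyclotomic polynomials in $\gamma$?
\end{enumerate}
For the cyclotomic $\Z_p$-extension, (Q1) is due to Wuthrich \cite[\S 8]{Wu1},
and a precise form of (Q2) over $\Q$ is a problem of Greenberg
\cite[Problem 0.7]{KP}. Lei \cite{Lei} proved that the fine Mordell--Weil group
has the structure predicted by Greenberg. Lim took up these questions for other
$\Z_p$-extensions. He proved that the fine Tate--Shafarevich group is cotorsion
over the Iwasawa algebra, provided that it is finite in each layer \cite{Li1}.
In \cite{Li2} he studied Greenberg's question over imaginary quadratic fields,
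and obtained the analogue of Lei's theorem for CM curves over the anticyclotomic
$\Z_p$-extension. Our first result answers both questions negatively in this
last setting.

\begin{theorem}[Theorem \ref{thm:five}]\label{intro1}
Let $K=\Q(i)$ and $p=5$, and let $K_\infty=\bigcup_nK_n$ be the anticyclotomic
$\Z_5$-extension of $K$. There are infinitely many elliptic curves $E/\Q$ with
complex multiplication by $\Z[i]$ and good ordinary reduction at $5$ such that:
\begin{enumerate}
\item[(i)] $\Zhe(E/K_\infty)$ contains $(\Q_5/\Z_5)^2$, and there is a constant
$C$ with $\#\Zhe(E/K_n)\geq 5^{2n-C}$ for all $n$;
\item[(ii)] for some $u\in 1+5\Z_5$ with $u\neq1$, each of the two eigenspaces
$R(E/K_\infty)^{\gamma=u^{\pm1}}$ has $\Z_5$-corank at least $2$.
\end{enumerate}
One such curve is $y^2=x^3-36\cdot 65567^3\,x$.
\end{theorem}

By (ii), the characteristic ideal in (Q2) is divisible by
$(\gamma-u)^2(\gamma-u^{-1})^2$, and $u$ is not a root of unity. If a finite
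base change is allowed, there is no restriction on $p$ and no bound on the
corank.

\begin{theorem}[Theorem \ref{thm:allp}]\label{intro2}
Let $E$ be the curve $y^2=x^3-x$, let $p$ be any prime and let $\lambda\geq1$.
Let $K_\infty$ be the anticyclotomic $\Z_p$-extension of $K=\Q(i)$. There is a
finite abelian extension $F/K$ such that, with $F_\infty=FK_\infty$,
\[
(\Q_p/\Z_p)^\lambda\subset\Zhe(E/F_\infty)\qquad\text{and}\qquad
\#\Zhe(E/F_n)\geq p^{\lambda n-C}
\]
for all $n$ and some constant $C$.
\end{theorem}

Both theorems are unconditional. In particular, we do not assume that any
Tate--Shafarevich group is finite. They say nothing about the original
questions for the cyclotomic $\Z_p$-extension, which we do not settle (see
Remark \ref{rem:cyc}).

The proof compares $E$ with a second curve $E'$ having the same CM field. The
two curves become congruent modulo $p^{n+1}$ over $F_n$, through an isomorphism
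which is conjugate-linear for the complex multiplication. This carries rational
points of $E'$ to classes in $R(E/F_n)$, on which the Galois group acts through
a character $\eta$ of infinite order. It remains to show that these classes do
not all come from points of $E$. This is not automatic, since $E(F_\infty)$ can
have infinite rank. We prove that points account for $\Z_p$-corank at most $2$
in the $\eta$-eigenspace. Hence each $E'$ of rank $r\geq3$ contributes corank at
least $2(r-2)$ to $\Zhe(E/F_\infty)$.

Several ingredients have appeared before. Transferring points along a congruence
is the visibility method of Cremona and Mazur \cite{CM}. For split $p$, Rubin
\cite{Ru} found that Katz's $p$-adic $L$-function detects rational points at the
conjugate of the Hecke character of the curve, and Agboola \cite{Ag} studied the
corresponding Selmer group. The eigenvalue $u$ in Theorem \ref{intro1}(ii)
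comes from this same conjugate character. Lim and Murty \cite{LM} constructed
non-cyclotomic $\Z_p$-extensions in which the fine Selmer group has large
$\mu$-invariant, following Iwasawa's examples for class groups. The subgroups
constructed here are divisible, so they are not explained by a $\mu$-invariant.

The article is arranged as follows. Section \ref{s1} introduces the character
$\eta$. In section \ref{s2} we transfer points of $E'$ to the fine Selmer group
of $E$. In subsections \ref{s31} and \ref{s32} we bound the contribution of the
Mordell--Weil group, and in subsection \ref{s33} we prove the general result,
Theorem \ref{thm:main}. Section \ref{s4} contains the examples and the proofs of
the two theorems above.

\medskip
\noindent{\bf Notation:} We write $G_L$ for the absolute Galois group of a field
$L$, $\kappa$ for the $p$-adic cyclotomic character, and $c\in G_\Q$ for a complex
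conjugation. The Pontryagin dual of $B$ is $B^\vee$. Throughout, $K$ is an
imaginary quadratic field with ring of integers $O$. We put $O_p=O\otimes\Z_p$
and denote its conjugation by $a\mapsto\bar a$. The anticyclotomic
$\Z_p$-extension of $K$ is $K_\infty$, and $\Gamma=\Gal(K_\infty/K)$. We set $q=p$
if $p$ is odd and $q=4$ if $p=2$.

\section{The set up}\label{s1}

By a \emph{CM curve} we mean an elliptic curve over $\Q$ with complex
multiplication by $O$, normalized by the action on an invariant differential.
We use the following standard facts (see \cite[Chapter II]{Si}). The Tate module
$T_pE$ of a CM curve is free of rank one over $O_p$, so $G_K$ acts on it through a
character $\psi_E:G_K\to O_p^\times$. For a prime $v\nmid p$ of good reduction,
$\psi_E(\Frob_v)$ is the value $\Psi_E(v)$ of the Hecke character of $E$, and it
is a generator of the ideal $v$. Moreover,
\begin{equation}\label{eq:psi}
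\psi_E\bar\psi_E=\kappa\qquad\text{and}\qquad
\psi_E(cgc)=\bar\psi_E(g)\quad(g\in G_K).
\end{equation}
For two CM curves $E$ and $E'$, put
\[
\eta=\eta_{E,E'}:=\psi_E\,\bar\psi_{E'}^{-1}:G_K\longrightarrow O_p^\times .
\]
The letter $\iota$ always denotes one of the two $\Z_p$-algebra homomorphisms
$O_p\to\overline\Q_p$, and $\bar\iota$ denotes the other.

\begin{lemma}\label{lem:eta}
The group $\eta(G_{K_\infty})$ is finite. For each $\iota$, the character
$\iota\eta$ has infinite order.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, we have $\eta\bar\eta=1$ and $\eta(cgc)=\eta(g)^{-1}$. The
group of elements of norm one in $O_p^\times$ is the product of a finite group
and $\Z_p$. Modulo torsion, $\eta$ is therefore a homomorphism $G_K\to\Z_p$ on
which $c$ acts by $-1$. Such a homomorphism factors through $\Gamma$, which gives
the first assertion.

Let $v\nmid p$ be a split prime of $K$ at which both curves have good reduction.
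Then $\eta(\Frob_v)$ is an element of $K^\times$ generating the fractional ideal
$v\bar v^{-1}$. So it is not a root of unity, and neither is its image under
$\iota$.
\end{proof}

\begin{definition}
A finite abelian extension $F/K$ is \emph{adapted} to $(E,E')$ if
$\eta(G_F)\subset1+qO_p$. For such a field we put $F_\infty=FK_\infty$ and
$G=\Gal(F_\infty/K)$, and we write $F_n$ for the layer of degree $p^n$ of
$F_\infty/F$.
\end{definition}

The field cut out by $\eta$ modulo $q$ is adapted, and so is every finite abelian
extension of $K$ containing it.

\begin{lemma}\label{lem:adapted}
Let $F$ be adapted to $(E,E')$.
\begin{enumerate}
\item[(i)] The character $\eta$ factors through $G$, and
$\eta\equiv1\pmod{p^{n+1}}$ on $G_{F_n}$.
\item[(ii)] The group $E'(F_\infty)[p^\infty]$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:eta}, $\eta(G_{F_\infty})$ is a finite subgroup of the
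torsion-free group $1+qO_p$, so it is trivial. It follows that
$\eta(G_{F_n})=\eta(G_F)^{p^n}\subset1+p^{n+1}O_p$.

(ii) The field $F_\infty$ does not contain the cyclotomic $\Z_p$-extension of $K$,
so $\kappa(G_{F_\infty})$ is infinite. By Lemma \ref{lem:eta} for the pair
$(E',E')$, there is $g\in G_{F_\infty}$ with $\psi_{E'}(g)=\bar\psi_{E'}(g)$ and
$\kappa(g)\neq1$. By \eqref{eq:psi}, $g^2$ acts on $E'[p^\infty]$ as the scalar
$\kappa(g)\in\Z_p^\times$, which has only finitely many fixed points.
\end{proof}

Fix a finite set $S$ of places of $\Q$ containing $p$, $\infty$, the primes
ramified in $F$, and the bad primes of all the curves under consideration. Let
$\Q_S$ be the maximal extension of $\Q$ unramified outside $S$. For
$K\subset L\subset F_\infty$, put
\[
H(E/L):=\HH^1(\Q_S/L,E[p^\infty]),\qquad
M(E/L):=E(L)\otimes\Q_p/\Z_p\subset H(E/L).
\]
Then $R(E/L)\subset H(E/L)$, and $\Zhe(E/L)$ is the image of $R(E/L)$ in
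$H(E/L)/M(E/L)$. Suppose that $L$ is a number field. At a place $w$ not above
$S$, the unramified cohomology $E[p^\infty]/(\Frob_w-1)E[p^\infty]$ is zero. So a
class in $H(E/L)$ lies in $R(E/L)$ as soon as it is trivial at the places
above $S$.

For a discrete $O_p[[G]]$-module $B$ and a character $\xi:G\to O_p^\times$, we
write
\[
B[\xi]:=\{x\in B: gx=\xi(g)x\text{ for all }g\in G\}.
\]

\section{Comparison of the fine Selmer groups of $E$ and $E'$}\label{s2}

Let $F$ be adapted to $(E,E')$. Choose $O_p$-bases $e$ of $T_pE$ and $e'$ of
$T_pE'$, and define a $\Z_p$-linear isomorphism
\[
j:T_pE'\longrightarrow T_pE,\qquad j(ae')=\bar ae .
\]
For $g\in G_K$ we have $g\,j(ae')=\psi_E(g)\bar ae$ and
$j(g\,ae')=\bar\psi_{E'}(g)\bar ae$. Hence
\begin{equation}\label{eq:twist}
a\,j(x)=j(\bar ax),\qquad g\,j(x)=\eta(g)\,j(gx)
\qquad(a\in O_p,\ g\in G_K).
\end{equation}
By Lemma \ref{lem:adapted}(i), the map $j$ induces an isomorphism of
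$G_{F_n}$-modules $E'[p^{n+1}]\cong E[p^{n+1}]$ for each $n$. It also induces an
isomorphism
\[
j_*:H(E'/F_\infty)\overset{\sim}{\longrightarrow}H(E/F_\infty),
\]
which again satisfies \eqref{eq:twist}.

\begin{prop}\label{prop:transfer}
Let $r=\rank E'(\Q)$. There are an integer $s\geq2r-2$ and a homomorphism with
finite kernel
\[
\phi:D:=(\Q_p/\Z_p)^s\longrightarrow R(E/F_\infty)[\eta]
\]
such that, for every $n$, the group $\phi(D[p^{n+1}])$ is contained in the image
of $R(E/F_n)$.
\end{prop}

\begin{proof}
A non-zero purely imaginary element of $O$ interchanges the two eigenspaces of
$c$ on $E'(K)\otimes\Q$. Hence $E'(K)$ has rank $2r$. Consider the Kummer map
followed by localization,
\[
E'(K)\otimes\Z_p\longrightarrow\bigoplus_{v\mid S}\HH^1(K_v,T_pE').
\]
It factors through the $p$-adic completions of the groups $E'(K_v)$. These are
finite for $v\nmid p$, and their $\Z_p$-ranks for $v\mid p$ add up to $2$. So the
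kernel contains a free $\Z_p$-module $U$ of rank $s\geq2r-2$. Take
$D=U\otimes\Q_p/\Z_p$, and let $\phi$ be the composite
\[
D\longrightarrow M(E'/K)\subset H(E'/K)
\overset{\mathrm{res}}{\longrightarrow}H(E'/F_\infty)^G
\overset{j_*}{\longrightarrow}H(E/F_\infty)[\eta].
\]
The first map has finite kernel. The kernel of the restriction is
$\HH^1(G,E'(F_\infty)[p^\infty])$, which is finite by Lemma
\ref{lem:adapted}(ii). Thus $\phi$ has finite kernel.

Let $x=y\otimes p^{-n-1}$ with $y\in U$. The Kummer class of $y$ in
$\HH^1(\Q_S/K,E'[p^{n+1}])$ is trivial at all places above $S$. Restrict it to
$F_n$, apply the $G_{F_n}$-isomorphism $E'[p^{n+1}]\cong E[p^{n+1}]$, and map the
result to $H(E/F_n)$. The class obtained is still trivial at the places above
$S$, so it lies in $R(E/F_n)$. Its restriction to $F_\infty$ is $\phi(x)$.
\end{proof}

\section{Relation with the Mordell--Weil group}\label{s3}

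We keep the notation of section \ref{s2}. Our aim is to bound
$M(E/F_\infty)[\eta]$.

\subsection{The rank of the Iwasawa cohomology}\label{s31}
Put $\Delta=\Gal(F_\infty/K_\infty)$, so that $G\cong\Delta\times\Z_p$. Let $\cO$
be the ring of integers of a finite extension of $\Q_p$ which contains the images
of both maps $\iota$ and the values of all characters of $\Delta$. We enlarge $\cO$
when necessary. Set $\Omega=(O_p\otimes_{\Z_p}\cO)[[G]][1/p]$. This ring is a
product of copies of the principal ideal domain $\cO[[T]][1/p]$, indexed by the
pairs formed by a map $\iota$ and a character of $\Delta$.

A map $\iota$ and a continuous character $\theta:G\to\cO^\times$ define a
surjection $\Omega\to\cO[1/p]$. Let $\fP(\iota,\theta)$ be its kernel. The
localization of $\Omega$ at this maximal ideal is a discrete valuation ring.

Let $B$ be a discrete $O_p[[G]]$-module with finitely generated dual. This
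applies to $H(E/F_\infty)$ and $H(E'/F_\infty)$ by Nakayama's lemma, and hence to
their submodules. As $G$ is abelian, we may let $\alpha\in O_p[[G]]$ act on
$B^\vee$ by $(\alpha f)(x)=f(\alpha x)$. Localize the $\Omega$-module
$B^\vee\otimes_{\Z_p}\cO[1/p]$ at $\fP(\iota,\theta)$. We denote the rank of the
localization by $\rho(B;\iota,\theta)$ and its minimal number of generators by
$d(B;\iota,\theta)$. Then
\begin{equation}\label{eq:rho}
\rho(B;\iota,\theta)\leq d(B;\iota,\theta),\qquad
\rho(B;\iota,\theta)\text{ depends only on }B,\ \iota\text{ and }\theta|_\Delta .
\end{equation}
For $\xi:G\to O_p^\times$, the dual of $B[\xi]$ is the quotient of $B^\vee$ by the
images of the elements $g-\xi(g)$. Therefore
\begin{equation}\label{eq:corank}
\corank_{\Z_p}B[\xi]=\sum_\iota d(B;\iota,\iota\xi).
\end{equation}

We need two known theorems.

\begin{theorem}[Rohrlich \cite{Ro}]\label{thm:Ro}
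Let $E'$ be a CM curve. For all but finitely many complex characters $\chi$ of
$\Gamma$ of finite order, $L(\Psi_{E'}\chi,s)$ vanishes to order at most one at
$s=1$.
\end{theorem}

\begin{theorem}[Gross--Zagier \cite{GZ}, Kolyvagin--Logachev \cite{KL}]
\label{thm:GZK}
Let $f$ be a newform of weight $2$ and trivial character, with Hecke field $\Q_f$
and associated abelian variety $A_f/\Q$. If $L(f,s)$ vanishes to order at most
one at $s=1$, then $\Sha(A_f/\Q)$ is finite and
$\dim_{\Q_f}A_f(\Q)\otimes\Q\leq1$.
\end{theorem}

The next lemma is a form of the weak Leopoldt conjecture. For good ordinary
primes, compare \cite{AH}. We include a proof because we need it for all $p$ and
all reduction types.

\begin{lemma}\label{lem:WL}
For each $\iota$, we have $\rho(H(E'/F_\infty);\iota,1)\leq1$.
\end{lemma}

\begin{proof}
For a character $\chi:\Gamma\to\overline\Q_p^\times$ of finite order, put
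\[
h(\iota,\chi):=\dim\HH^1(\Q_S/K,\iota\psi_{E'}\cdot\chi)
=\dim\HH^1\big(\Q_S/\Q,\Ind_K^\Q(\iota\psi_{E'}\cdot\chi)\big).
\]
Conjugation by $c$ gives $h(\iota,\chi)=h(\bar\iota,\chi^{-1})$. Let $L$ be the
layer of $K_\infty/K$ cut out by $\chi$. By inflation--restriction and Lemma
\ref{lem:adapted}(ii), the map
$H(E'/L)\to H(E'/F_\infty)^{\Gal(F_\infty/L)}$ has finite kernel and cokernel.
Also, $H(E'/L)^\vee\otimes\Q_p$ is the linear dual of $\HH^1(\Q_S/L,V_pE')$.
Taking eigenspaces, we obtain
\[
d(H(E'/F_\infty);\iota,\chi)=h(\iota,\chi^{-1}).
\]
By \eqref{eq:rho}, it is now enough to find a single pair $(\iota,\chi)$ with
$h(\iota,\chi)=1$.

By Theorem \ref{thm:Ro}, there is a character $\chi_0$ of $\Gamma$ of finite order
for which $L(\Psi_{E'}\chi_0,s)$ vanishes to order at most one at $s=1$. Let $f$
be the newform of weight $2$ attached to $\Psi_{E'}\chi_0$. The id\`eles of $\Q$
map to the $c$-invariants of $\Gamma$, which are trivial. Hence $f$ has the same
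character as the newform of $E'$, namely the trivial one. Write
\[
V_pA_f\otimes\overline\Q_p=\bigoplus_{\sigma:\Q_f\to\overline\Q_p}V_\sigma .
\]
Since $\Psi_{E'}$ takes values in $K$, each $V_\sigma$ has the form
$\Ind_K^\Q(\iota\psi_{E'}\cdot\chi)$ for some pair $(\iota,\chi)$ as above. It is
odd and satisfies $V_\sigma\cong V_\sigma^*(1)$.

By Theorem \ref{thm:GZK}, the Bloch--Kato Selmer group $\HH^1_f(\Q,V_pA_f)$ equals
$A_f(\Q)\otimes\Q_p$, and each $\HH^1_f(\Q,V_\sigma)$ has dimension at most one.
A point of infinite order has non-zero Kummer class in $\HH^1(\Q_p,V_pA_f)$. So,
whether or not such a point exists, there is an embedding $\sigma$ for which
$\HH^1_f(\Q,V_\sigma)$ injects into $\HH^1(\Q_p,V_\sigma)$.

For this $\sigma$, a class in $\HH^1(\Q_S/\Q,V_\sigma)$ which is trivial at every
place of $S$ is zero. For every prime $\ell$, the group $A_f(\Q_\ell)[p^\infty]$ is
finite, so $\HH^2(\Q_\ell,V_\sigma)=0$ by local duality. Poitou--Tate duality now
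gives $\HH^2(\Q_S/\Q,V_\sigma)=0$. By the global Euler characteristic formula,
$\dim\HH^1(\Q_S/\Q,V_\sigma)=1$.
\end{proof}

\subsection{Eigenspaces of infinite order}\label{s32}
The following lemma is close to the structure theorem of Lee \cite{Lee} for
Mordell--Weil groups over $\Z_p$-extensions.

\begin{lemma}\label{lem:free}
If $\theta$ has infinite order, then
$d(M(E/F_\infty);\iota,\theta)=\rho(M(E/F_\infty);\iota,\theta)$.
\end{lemma}

\begin{proof}
We have $M(E/F_\infty)^\vee=\Hom(E(F_\infty),\Z_p)$. Hence there is an injection
of $\Omega$-modules
\[
N:=M(E/F_\infty)^\vee\otimes_{\Z_p}\cO[1/p]\hookrightarrow
\prod_nN_n,\qquad N_n:=\Hom(E(F_n),\cO[1/p]).
\]
Let $\varpi$ generate the principal ideal $\fP=\fP(\iota,\theta)$. Each $N_n$ has
finite length, and $G$ acts on it through a finite quotient. So $\Omega/\fP$ is
not a composition factor of $N_n$, and $\varpi$ acts invertibly on $N_n$. It
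follows that $\varpi$ is injective on $N$. Thus $N_\fP$ is a finitely generated
torsion-free module over a discrete valuation ring, and it is free.
\end{proof}

\begin{prop}\label{prop:MW}
We have $\corank_{\Z_p}M(E/F_\infty)[\eta]\leq2$.
\end{prop}

\begin{proof}
By \eqref{eq:twist}, the action of $ag\in O_p[[G]]$ on $H(E/F_\infty)$ corresponds
under $j_*$ to the action of $\bar a\,\bar\eta(g)\,g$ on $H(E'/F_\infty)$. The
resulting automorphism of $\Omega$ takes $\fP(\iota,\iota\eta)$ to
$\fP(\bar\iota,1)$. By Lemmas \ref{lem:eta}, \ref{lem:free} and \ref{lem:WL},
\begin{align*}
d(M(E/F_\infty);\iota,\iota\eta)&=\rho(M(E/F_\infty);\iota,\iota\eta)\\
&\leq\rho(H(E/F_\infty);\iota,\iota\eta)
=\rho(H(E'/F_\infty);\bar\iota,1)\leq1 .
\end{align*}
Now sum over $\iota$ and use \eqref{eq:corank}.
\end{proof}

\subsection{The main theorem}\label{s33}

\begin{theorem}\label{thm:main}
Let $p$ be any prime. Let $E,E_1,\dots,E_m$ be CM curves such that the characters
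$\psi_{E_1},\dots,\psi_{E_m}$ are distinct. Put $r_k=\rank E_k(\Q)$ and
$\eta_k=\eta_{E,E_k}$, and let $F$ be adapted to all the pairs $(E,E_k)$. Set
\[
\lambda=2\sum_{k=1}^m\max(r_k-2,0).
\]
Then:
\begin{enumerate}
\item[(i)] $\corank_{\Z_p}R(E/F_\infty)[\eta_k]\geq2r_k-2$ for each $k$;
\item[(ii)] $\Zhe(E/F_\infty)$ contains $(\Q_p/\Z_p)^\lambda$;
\item[(iii)] there is a constant $C$ with $\#\Zhe(E/F_n)\geq p^{\lambda n-C}$ for
all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi_k:D_k\to R(E/F_\infty)[\eta_k]$ be the maps of Proposition
\ref{prop:transfer}. They give (i). Let $Z_k$ be the image of $D_k$ in
$\Zhe(E/F_\infty)$. It is a divisible subgroup of $\Zhe(E/F_\infty)[\eta_k]$. The
kernel of $\phi_k(D_k)\to Z_k$ lies in $M(E/F_\infty)[\eta_k]$. By Proposition
\ref{prop:MW}, we get $\corank_{\Z_p}Z_k\geq2r_k-4$.

Next we show that the sum of the $Z_k$ is direct up to a finite group. Let
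$k\neq l$. The character $\psi_{E_k}\psi_{E_l}^{-1}$ maps almost every Frobenius
element into the finite group $O^\times$. By Chebotarev's theorem it is a
non-trivial character with values in $O^\times$, and so is $\eta_k\eta_l^{-1}$.
Hence there is $g_{kl}\in G$ such that $\eta_k(g_{kl})-\eta_l(g_{kl})$ divides a
power of $p$ in $O_p$. Suppose that $\sum_lz_l=0$ with $z_l\in Z_l$. Applying
$\prod_{l\neq k}(g_{kl}-\eta_l(g_{kl}))$, we find that $z_k$ is killed by a fixed
power of $p$. So $\bigoplus_kZ_k\to\Zhe(E/F_\infty)$ has finite kernel. This
proves (ii).

Finally, put $D=\bigoplus_kD_k\cong(\Q_p/\Z_p)^s$. We have shown that the kernel
of $D\to\Zhe(E/F_\infty)$ has corank at most $s-\lambda$. The number of its
elements killed by $p^{n+1}$ is therefore at most $p^{(s-\lambda)(n+1)+C}$ for
some $C$. So the image of $D[p^{n+1}]$ has order at least $p^{\lambda(n+1)-C}$. By
Proposition \ref{prop:transfer}, this image is contained in the image of
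$\Zhe(E/F_n)$. This proves (iii).
\end{proof}

\begin{cor}
Let $E$ be any CM curve and $p$ any prime. There is a finite abelian extension
$F/K$ such that (Q2) has a negative answer for $E$ over $FK_\infty/F$.
\end{cor}

\begin{proof}
By a theorem of Mestre \cite{Me}, every rational number is the $j$-invariant of
an elliptic curve over $\Q$ of rank at least $2$. Take such a curve $E_1$ with the
same $j$-invariant as $E$, and apply Theorem \ref{thm:main}(i) and Lemma
\ref{lem:eta}.
\end{proof}

\begin{remark}[The cyclotomic case]\label{rem:cyc}
A quotient of the Hecke characters of two elliptic curves has weight zero. If it
has infinite order, it cannot factor through the cyclotomic $\Z_p$-extension,
even after a finite base change. So our construction has no cyclotomic
counterpart.
\end{remark}

\section{Examples}\label{s4}

From now on $K=\Q(i)$. For $d\in\Q^\times$, let $E^{(d)}$ be the CM curve
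$y^2=x^3-dx$. If $\pi\equiv1\pmod{(1+i)^3}$ is a prime element of $\Z[i]$ which is
prime to $d$, then by \cite[Chapter 18]{IR}
\begin{equation}\label{eq:hecke}
\Psi_{E^{(d)}}((\pi))=\Big(\frac d\pi\Big)_4^{-1}\pi .
\end{equation}

\begin{lemma}\label{lem:five}
Let $p=5$. If $dd'\in5\,\Q^{\times4}$, then $K$ itself is adapted to
$(E^{(d)},E^{(d')})$.
\end{lemma}

\begin{proof}
Let $\pi$ be as above and prime to $5dd'$. By \eqref{eq:hecke},
\[
\eta(\Frob_\pi)=\Big(\frac5\pi\Big)_4^{-1}\frac{\pi}{\bar\pi}.
\]
Let $\fp$ be either prime above $5$. Quartic reciprocity gives
\[
\Big(\frac5\pi\Big)_4=\Big(\frac\pi\fp\Big)_4\Big(\frac\pi{\bar\fp}\Big)_4
=\Big(\frac\pi\fp\Big)_4\Big(\frac{\bar\pi}\fp\Big)_4^{-1}
\equiv\frac\pi{\bar\pi}\pmod\fp ,
\]
because $(\mathrm N\fp-1)/4=1$. By Chebotarev's theorem, $\eta\equiv1\pmod5$.
\end{proof}

For $E^{(d)}$ to have good reduction at $5$ in Lemma \ref{lem:five}, we want $d'$
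to be divisible by $5$ exactly once.

\begin{lemma}\label{lem:rank}
There are infinitely many $d'\in\Q_{>0}$, distinct modulo squares, such that
$\mathrm{ord}_5(d')=1$ and $\rank E^{(d')}(\Q)\geq3$. One of them is
$d'=90\cdot346\cdot379$.
\end{lemma}

\begin{proof}
Let $t$ be an integer with $t\equiv-4\pmod{5\cdot173^2\cdot379^2}$. Put
\[
z=\frac13\Big(t+5-\frac{200}t\Big),\qquad A=z^2+90,\qquad B=(z-1)^2+90,\qquad
d'=90AB .
\]
For $t=-4$ we get $z=17$, $A=379$ and $B=346=2\cdot173$. So for every $t$ as
above, $A$ and $B$ are units at $5$, and their valuations at the pair of primes
$(379,173)$ are $(1,0)$ and $(0,1)$ respectively. In particular,
$\mathrm{ord}_5(d')=1$.

For $x=kA$ we have $x^3-d'x=k^2A^2\,(kA-90B/k)$. The identities
\begin{gather*}
-9A+10B=(z-10)^2,\qquad 10A-9B=(z+9)^2,\\
-6A+15B=(3z-5)^2+800=(t+200/t)^2
\end{gather*}
show that $E^{(d')}$ has rational points with $x=-9A$, $x=10A$ and $x=-6A$.

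Consider the descent homomorphism $E^{(d')}(\Q)\to\Q^\times/\Q^{\times2}$, which
sends $(x,y)$ to $x$ if $x\neq0$, and $(0,0)$ to $-d'$. Its image contains $-A$,
$10A$, $-6A$ and $-10AB$. It therefore contains
\[
-10,\qquad 6,\qquad -A,\qquad -B .
\]
These four classes are independent, as one sees from the valuations at $379$ and
$173$. Since $d'$ is not a square, $E^{(d')}(\Q)[2]$ has order $2$. Hence the rank
is at least $3$.

Finally, $81t^4AB=Q_5(t)Q_2(t)$, where $Q_b(t)=(t^2+bt-200)^2+810t^2$. The roots
of $Q_b$ are the solutions of $t-200/t=-b\pm9\sqrt{-10}$. For $b=2,5$ the four
values on the right are distinct, and they differ from the critical values
$\pm20\sqrt{-2}$ of $t-200/t$. So $Q_5Q_2$ is separable of degree $8$, and each
curve $aw^2=Q_5(t)Q_2(t)$ with $a\in\Q^\times$ has genus $3$. By Faltings'
theorem, $d'$ lies in a given square class for only finitely many $t$.
\end{proof}

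\begin{theorem}\label{thm:five}
Let $p=5$, let $d'$ be as in Lemma \ref{lem:rank}, and put $E=E^{(5/d')}$. Then
$E$ has good ordinary reduction at $5$, and assertions (i) and (ii) of Theorem
\ref{intro1} hold for $E$. Infinitely many non-isomorphic curves arise in this
way.
\end{theorem}

\begin{proof}
The number $5/d'$ is a unit at $5$, and $5$ splits in $K$. So $E$ has good
ordinary reduction at $5$. By Lemma \ref{lem:five}, Theorem \ref{thm:main}
applies with $F=K$, $m=1$ and $E_1=E^{(d')}$. Here $\lambda\geq2$, which gives (i).

Identify $O_5$ with $\Z_5\times\Z_5$. Since $\eta\bar\eta=1$, we have
$\eta(\gamma)=(u,u^{-1})$ with $u\in1+5\Z_5$, and $u\neq1$ by Lemma
\ref{lem:eta}. The group $R(E/K_\infty)[\eta]$ has corank at least $4$, and it is
contained in the sum of the two eigenspaces $R(E/K_\infty)^{\gamma=u^{\pm1}}$.
These are interchanged by $c$, so each has corank at least $2$. This gives (ii).

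The last assertion holds because the numbers $5/d'$ are distinct modulo squares.
\end{proof}

\begin{example}
For $d'=90\cdot346\cdot379$, we have $5/d'=(2^2\cdot3^2\cdot173\cdot379)^{-1}$.
Modulo fourth powers, this equals $36\cdot65567^3$. We obtain the curve named in
Theorem \ref{intro1}.
\end{example}

\begin{theorem}\label{thm:allp}
Let $p$ be any prime, $d\in\Q^\times$ and $\lambda\geq1$. There is a finite
abelian extension $F/\Q(i)$ such that $\Zhe(E^{(d)}/F_\infty)$ contains
$(\Q_p/\Z_p)^\lambda$ and $\#\Zhe(E^{(d)}/F_n)\geq p^{\lambda n-C}$ for all $n$
and some constant $C$.
\end{theorem}

\begin{proof}
Choose $d'_1,\dots,d'_\lambda$ as in Lemma \ref{lem:rank}. They are positive and
distinct modulo $\Q^{\times2}$, hence also distinct modulo $K^{\times2}$. By
\eqref{eq:hecke} and Chebotarev's theorem, the characters attached to the curves
$E_k=E^{(d'_k)}$ are distinct. Let $F$ be adapted to all the pairs
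$(E^{(d)},E_k)$, and apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
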